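\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\congest}{$\mathsf{CONGEST}$\xspace}
\newcommand{\local}{$\mathsf{LOCAL}$\xspace}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}

\title{Constant-Radius Ruling Sets on Power Graphs\\ in $\poly(\log\log n)$ Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study ruling sets of the power graph $G^k$ in the \congest model, where messages have
$O(\log n)$ bits and travel only along the edges of $G$. A $\beta$-ruling set is an independent
set that comes within $\beta$ hops of every node. For constant $k$ and $\beta$, Maus, Peltonen
and Uitto [PODC'23] compute a $\beta$-ruling set of $G^k$ in about $(\log n)^{1/(\beta-1)}$
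randomized rounds.

We show that some constant domination radius can be reached exponentially faster. For every $k$,
we compute an $O(k)$-ruling set of $G^k$ in $\poly(k,\log\log n)$ rounds, with high probability.
The main ingredient is a sparsification procedure that runs in $O(k^2\log\log n)$ rounds. It
finds a set that comes within distance $O(k^2)$ of every node and has $O(\log n)$ members in every
ball of radius $k$. The procedure rests on a dichotomy. Either the neighborhood of a node grows
quickly and sampling suffices, or nearby balls overlap heavily and their common nodes can carry
very long messages.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph with $n$ nodes and maximum degree $\Delta$. Its $k$th power $G^k$ joins
two nodes whenever their distance in $G$ is at most $k$. A \emph{$\beta$-ruling set of $G^k$} is a
set of nodes with pairwise distances greater than $k$ such that every node is within distance
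$\beta k$ of the set. We call $\beta$ the \emph{radius}. A $1$-ruling set is a maximal independent
set (MIS).

Ruling sets are used because they are cheaper than an MIS, and the basic question is how much
cheaper. Khoury and Schild~\cite{KS26} recently proved that an MIS requires
$\Omega(\log n/\log\log n)$ rounds, even with randomness and unbounded messages. At the other end,
radius $O(\log\log n)$ can be reached in $O(\log\log n)$ rounds~\cite{GV07,SEW13}. The published
algorithms that achieve a constant radius on general graphs take $\log^{\Omega(1)}n$
rounds~\cite{KP12,BKP14,Gha16,Gha19,MPU23}. We show that a constant radius and a
$\poly(\log\log n)$ running time can be had together, with small messages, on every fixed power of
every graph.

\paragraph{Power graphs in the \congest model.}
The nodes of $G$ are processors with distinct $O(\log n)$-bit identifiers and private random bits,
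and they know $n$ and $k$. They communicate in synchronous rounds. In the \congest model a node may
send $O(\log n)$ bits over each incident edge per round. In the \local model there is no such limit.
A round on $G^k$ costs $k$ rounds in \local. In \congest, a single edge of $G$ may lie on
polynomially many of the paths that form the edges of $G^k$. A node can still learn a minimum or a
bitwise OR over its $k$-hop neighborhood, but in general it cannot even list that neighborhood
quickly. The randomized algorithms for $G^k$ in~\cite{Gha19,MPU23} therefore reduce large degrees
by sampling and aggregation alone.

\subsection{Our contributions}

Our main result is the following. We write $\widetilde O(x)$ for $O(x\cdot\poly\log x)$.

\begin{theorem}[$O(k)$-ruling set of $G^k$]\label{thm:main}
Let $k\ge 1$. There is a randomized \congest algorithm that, with high probability, computes a
$(15k+16)$-ruling set of $G^k$ in $\widetilde O(k^4\log^5\log n)$ rounds.
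\end{theorem}

For constant $k$, the previous best algorithm is that of Maus, Peltonen and
Uitto~\cite[Corollary~1.3]{MPU23}. For a constant radius $\beta\ge2$ it takes
$\widetilde O((\log\Delta)^{1/(\beta-1)}+\log^5\log n)$ rounds, and Theorem~\ref{thm:main} is
exponentially faster in the worst case. If instead the time is fixed at $\poly(\log\log n)$, their
bound gives radius $O(\log\log n/\log\log\log n)$, and Theorem~\ref{thm:main} removes the
dependence on $n$.

\smallskip
\noindent\textbf{Sparsification.}
Theorem~\ref{thm:main} follows from a sparsification result and one MIS computation on a graph of
logarithmic degree.

\begin{theorem}[Sparsification of power graphs]\label{thm:sparse}
Let $k\ge1$ and $Q_0\subseteq V$. There is a randomized \congest algorithm that runs in
$O(k^2\log\log n)$ rounds and, with high probability, finds $Q\subseteq Q_0$ such that
\begin{itemize}[nosep]
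\item every node of $G$ has $O(\log n)$ nodes of $Q$ within distance $k$, and
\item every node of $Q_0$ is within distance $15k(k+1)$ of $Q$.
\end{itemize}
\end{theorem}

Up to constant factors, these are the guarantees of the deterministic sparsification
of~\cite[Lemmas~3.1 and~5.8]{MPU23}, which takes $\widetilde O(k^2\log^4 n\log\Delta)$ rounds. The
sampling process that they derandomize takes $O(k^2\log\Delta)$ rounds.

\smallskip
\noindent\textbf{What remains open.}
We do not obtain a radius independent of $k$. In particular, Theorem~\ref{thm:main} improves
on~\cite{MPU23} only for $k=o(\log\log n/\log\log\log n)$. We have not optimized the constants, and
we prove nothing new about MIS or $2$-ruling sets.

\subsection{Why should we care about a constant radius?}

A ruling set usually serves as a set of cluster centers, and its radius becomes a loss in whatever
is built on the clusters. Here are two direct consequences of removing the dependence of that loss
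on $n$.

\smallskip
\noindent\textbf{Distance domination.}
An independent set of $G^{2k}$ has at most one node in each ball of radius $k$. Hence it is no
larger than a minimum distance-$k$ dominating set. Applying Theorem~\ref{thm:main} to $G^{2k}$ gives,
in $\poly(k,\log\log n)$ rounds, a set of at most this optimal size that dominates at distance
$O(k^2)$.

\smallskip
\noindent\textbf{Hypergraphs of any rank.}
Theorem~\ref{thm:main} also holds when only a given set $Q_0$ may be selected and has to be
dominated (Section~\ref{sec:ruling}). Let $G$ be the incidence graph of a hypergraph, let $Q_0$ be
its hyperedges, and take $k=2$. In $\poly(\log\log n)$ rounds we get pairwise disjoint hyperedges
that come within $O(1)$ steps of every hyperedge in the line graph. Neither bound depends on the
rank. In the deterministic algorithm of~\cite{KMW18}, both are linear in the rank.

\subsection{Further related work}

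\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|l|}\hline
\textbf{Paper}&\textbf{Graph}&\textbf{Radius}&\textbf{Model}&\textbf{Rounds}\\\hline\hline
\cite{GV07,SEW13}&$G$&$O(\log\log n)$&rand.\ \local&$O(\log\log n)$\\\hline
\cite{BKP14,Gha16,RG20}&$G$&$\beta$&rand.\ \local&$O(\log^{1/\beta}\Delta)+\poly(\log\log n)$\\\hline
\cite{Gha19}&$G^k$&$O(\log\log n)$&rand.\ \congest&$O(\log\log n)$\\\hline
\cite{MPU23}&$G^k$&$k$&det.\ \congest&$\widetilde O(\log^4 n\log\Delta)$\\\hline
\cite{MPU23}&$G^k$&$\beta\ge2$&rand.\ \congest&$\widetilde O(\log^{1/(\beta-1)}\Delta+\log^5\log n)$\\\hline
\textbf{New}&$G^k$&$15k+16$&rand.\ \congest&$\widetilde O(\log^5\log n)$\\\hline
\end{tabular}
\caption{Ruling set algorithms for general graphs, for constant $k$ and $\beta$.}\label{tab}
\end{table}

\paragraph{Ruling sets.}
Table~\ref{tab} lists the closest upper bounds. For $k=1$ and any constant radius,
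$\Omega(\log\log n/\log\log\log n)$ randomized rounds are necessary, even in
\local~\cite{BBKO22}. So the dependence on $n$ in Theorem~\ref{thm:main} is optimal up to a
polynomial.

Two recent papers reach a constant radius very quickly on restricted graphs. Baumecker, Latypov,
Maus and Uitto~\cite{BLMU26} give near-optimal $2$-ruling set algorithms for graphs of low
arboricity. Flin, Ghaffari, Halld\'orsson, Maus and Nolin~\cite[Lemma~2.1]{FGHMN26} compute a
$2$-ruling set in $\poly(\log\log n)$ \local rounds when local independence is bounded. They shrink
the radius by letting every ruler choose a maximal independent set near itself.
Lemma~\ref{lem:local} uses this idea, combined with the doubly exponential sampling schedule of
Gfeller and Vicari~\cite{GV07}.

\paragraph{Sparsification and communication.}
Sparsifying one radius at a time, so that each radius limits the congestion at the next, is the
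scheme of~\cite{MPU23}. Lemma~\ref{lem:cleanup} is their randomized sampling process. Our
communication tool uses the superimposed codes of Kautz and Singleton~\cite{KS64}. Codes of this
kind have been used before to simulate messages by beeps; see~\cite{Dav23}.

\section{Notation and random sampling}\label{sec:prelim}

Distances are measured in $G$ unless another graph is named. We write $B_j(w)$ for the set of nodes
within distance $j$ of $w$, and $N[w]=B_1(w)$. The \emph{$j$-load} of a set $Q\subseteq V$ is
$\max_{w\in V}|Q\cap B_j(w)|$. We assume that $n$ is sufficiently large and, without loss of
generality, that $k\le n$.

Let $\lambda=\lceil\gamma\log_2 n\rceil$ for a constant $\gamma\ge100$. Most of our probabilistic
claims follow from a standard Chernoff bound.

\begin{lemma}[Sampling]\label{lem:sample}
Sample each element of a fixed set $Z$ independently with probability $p$. Each of the following
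fails with probability at most $2^{-\lambda}$.
\begin{enumerate}[label=(\alph*),nosep]
\item If $Z\neq\emptyset$ and $p\ge\min\{1,\lambda/|Z|\}$, then some element is sampled.
\item If $\mu\ge\max\{p|Z|,\lambda\}$, then at most $6\mu$ elements are sampled.
\end{enumerate}
\end{lemma}

Every sampling step uses fresh randomness and is analyzed conditionally on the earlier steps. In
total there are at most $n^6$ bad events, each of conditional probability at most $2^{-\lambda}$.
So for any constant $c$ we can choose $\gamma$ such that, with probability at least $1-n^{-c}$, none
occurs. This is what \emph{with high probability} (w.h.p.) means below, and we assume throughout
that no earlier bad event has occurred.

\section{Technical overview}

We prove Theorem~\ref{thm:sparse} in $k$ levels. Level $j$ is the following statement.

\begin{lemma}[One level]\label{lem:level}
Let $j\ge1$, and let $Q\subseteq V$ have $(j-1)$-load at most $12\lambda$. In $O(j\log\log n)$
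rounds of \congest one can compute, w.h.p., a set $Q'\subseteq Q$ of $j$-load at most $12\lambda$
such that every node of $Q$ is within distance $30j$ of $Q'$.
\end{lemma}

\noindent\textbf{Why sampling alone loses distance.}
Suppose the $j$-load is $D$. Sampling at a rate of about $1/\sqrt D$, and discarding the nodes near
the sample, reduces the load to about $\sqrt D$. After $O(\log\log n)$ repetitions the load is
polylogarithmic. However, a discarded node relies on a sampled node that may itself be discarded
next, so the distance grows in every repetition.

\smallskip
\noindent\textbf{Long messages stop the loss.}
With long messages we can use the sparse set only to form clusters. Each cluster then computes new
representatives directly from its original nodes, so no distance is carried over from one
repetition to the next (Lemma~\ref{lem:local}). For this a cluster must learn its own topology,
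which is not possible in \congest as it stands.

\smallskip
\noindent\textbf{Slow growth provides bandwidth.}
First sample at rate $\lambda/D$. The sample has small load, and it dominates every node that has
at least $D$ candidates within distance $6j$. Around each remaining node, fewer than $D$ candidates
are left. Let $K$ be a small power of $D$, and call a ball of radius $j$ \emph{heavy} if it still
holds about $D/K$ candidates or more. Nearby heavy balls are large subsets of one small universe.
We keep the centers of a few of them as \emph{leaders}.

It remains to choose some of the leaders and one random candidate from the ball of each. A leader
matters for the load of another ball only if the two balls share at least $D/\poly(K)$ candidates.
But then these shared candidates can carry a message of $\poly(K)$ bits between the two centers,
one bit each. So the conflicts that we must resolve come with enough bandwidth to run the
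long-message algorithm on the leaders.

\smallskip
\noindent\textbf{Communication tools.}
A candidate can lie in polynomially many balls, and for $j>1$ it cannot address their centers
separately. We therefore give each relaying candidate a single random \emph{channel}, on which it
repeats the OR of everything it hears. A superimposed code separates simultaneous senders. An edge
of $G$ carries only the channels of relays within distance $j-1$, and by the load assumption there
are few of these. Yet a center hears all relays within distance $j$, through its many edges.

Each such phase reduces the load from $D$ to $D/K$, so there are $O(\log\log n)$ phases. The
computations on the leaders are postponed to the end, where all phases fit into the same
$O(\log n)$-bit messages.

\section{Communication tools}\label{sec:tools}

Fix $j\ge1$. We start with two standard operations.

\begin{lemma}[Aggregation and picking]\label{lem:basic}
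Each of the following takes $O(j)$ rounds.
\begin{enumerate}[label=(\alph*),nosep]
\item Given an $O(\log n)$-bit vector at each node, every $w$ learns their bitwise OR over $B_j(w)$.
\item Given $S,Z\subseteq V$, every $s\in S$ with $Z\cap B_j(s)\ne\emptyset$ \emph{picks} the node of
smallest identifier in $Z\cap B_j(s)$, and every node learns whether it has been picked.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take the OR over closed neighborhoods $j$ times. For (b), let $m_t(x)$ be the smallest
identifier in $Z\cap B_t(x)$. In round $t\le j$, node $x$ computes $m_t(x)$ and stores a pointer to
some $y\in N[x]$ with $m_{t-1}(y)=m_t(x)$. The nodes of $S$ then send flags back along the pointers
for $t=j,\dots,1$. Flags that meet at $x$ with the same $t$ have the same destination $m_t(x)$, so
they are merged.
\end{proof}

\begin{definition}[Relay system]
A \emph{relay system with $M$ channels} is a set of nodes, called relays, each assigned one channel
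from $[M]$. In a \emph{transmission}, every node $w$ supplies a set $T(w)\subseteq[M]$. A node $x$
\emph{hears} channel $c$ if, for some $w$ with $c\in T(w)$, the set $B_j(w)\cap B_j(x)$ contains a
relay of channel $c$. Every node has to learn which channels it hears.

In the \emph{random relay system} $(A,p,M)$, each node of $A$ independently becomes a relay with
probability $p$ and chooses a uniformly random channel.
\end{definition}

\begin{lemma}[Simultaneous transmissions]\label{lem:relay}
Consider $r\le\lambda$ independent random relay systems $(A_i,p_i,M_i)$. Suppose there are globally
known integers $K_i\ge\lambda$ such that $A_i$ has $(j-1)$-load at most $K_i$, $p_i\le K_i^{-2}$ and
$M_i\le K_i^{45}$. Then, w.h.p.\ over the choice of the relays, any $r$ transmissions, one in each
system, can be carried out together in $O(j)$ rounds.
\end{lemma}
\begin{proof}
Fix a node $x$, and let $Y_i$ be the number of relays of system $i$ in $B_{j-1}(x)$. By independence,
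\[
\mathbb E\Big[\prod_{i=1}^r K_i^{Y_i}\Big]\le\prod_{i=1}^r(1+p_iK_i)^{K_i}\le e^{r}\le e^\lambda .
\]
By Markov's inequality, $\sum_iY_i\ln K_i\le2\lambda$ except with probability $e^{-\lambda}$. Assume
that this holds for every $x$. Name channel $c$ of system $i$ by the pair $(i,c)$, which takes
$O(\log K_i)$ bits, and treat all systems as one. Let $C_t(x)$ be the set of channels that have a
relay in $B_t(x)$. Then every subset of $C_{j-1}(x)$ can be written with $O(\log n)$ bits.

For $1\le t\le j-1$ the nodes compute $C_t(x)=\bigcup_{y\in N[x]}C_{t-1}(y)$, and they tell their
neighbors all sets $C_0,\dots,C_{j-1}$. Next they compute
\[
I_j(x)=T(x),\qquad I_t(x)=C_t(x)\cap\bigcup_{y\in N[x]}I_{t+1}(y)\quad\text{for }t=j-1,\dots,0.
\]
For this, $y$ sends to $x$ only the set $I_{t+1}(y)\cap C_t(x)\subseteq C_{j-1}(x)$. We claim that
$c\in I_0(u)$ exactly if $u$ is a relay of channel $c$ and $c\in T(w)$ for some $w\in B_j(u)$.
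Necessity is clear from the recursion. For sufficiency, take nodes $u=x_0,x_1,\dots,x_j=w$ with
$x_{t+1}\in N[x_t]$. Then $c\in C_t(x_t)$ for all $t$, so $c\in I_t(x_t)$ by downward induction.

Finally the nodes compute $O_0(x)=I_0(x)$ and $O_t(x)=\bigcup_{y\in N[x]}O_{t-1}(y)$ for
$1\le t\le j$. Each set sent here satisfies $O_{t-1}(y)\subseteq C_{j-1}(y)$. By the claim, $O_j(x)$
is the set of channels that $x$ hears. All messages have $O(\log n)$ bits.
\end{proof}

We now turn channels into messages. Given a \emph{codeword} $\sigma(m)\subseteq[M]$ for each string
$m$, a node \emph{sends} a set of strings by supplying the union of their codewords. A node
\emph{decodes} $m$ if it hears every channel of $\sigma(m)$. Short strings are padded to a common
length.

\begin{lemma}[Sending long messages]\label{lem:code}
For every integer $K\ge4$ there are $M\le K^{45}$ and codewords in $[M]$ for the strings of $K^{17}$
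bits with the following property. Let $x$ be a node, and suppose that the nodes of $B_{2j}(x)$ send
at most $K^4$ distinct strings in total. Then:
\begin{enumerate}[label=(\alph*),nosep]
\item Every string that $x$ decodes was sent by a node of $B_{2j}(x)$.
\item If $x$ decodes a string that only $w$ sent, then $B_j(w)\cap B_j(x)$ contains at least $K$ relays.
\item If $B_j(w)\cap B_j(x)$ contains a relay of every channel, then $x$ decodes all strings sent by $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the code of~\cite{KS64}. Choose a prime $q$ with $K^{22}\le q\le2K^{22}$, and identify the
$M=q^2\le K^{45}$ channels with $\mathbb F_q^2$. Let $f_m$ be the polynomial whose coefficients are
the bits of $m$, and put $\sigma(m)=\{(z,f_m(z)):z\in\mathbb F_q\}$. Two different codewords share
fewer than $K^{17}$ channels. So, for any $m$, at least $q-K^{21}\ge K$ channels of $\sigma(m)$ lie
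in no codeword of another string sent from $B_{2j}(x)$. Node $x$ can hear such a channel only from a
sender of $m$ in $B_{2j}(x)$. This gives (a). It also gives (b), since different channels have
different relays. Part (c) is immediate.
\end{proof}

\section{Sparsification of power graphs (Theorem~\ref{thm:sparse})}\label{sec:sparse}

\subsection{Sparsification with long messages}

We will run the following algorithm on a virtual graph $F$. In this subsection, distances and
neighborhoods refer to $F$.

\begin{lemma}\label{lem:local}
Let $F$ be a graph on at most $n$ vertices with distinct $O(\log n)$-bit identifiers, in which every
closed neighborhood has at most $h$ vertices. There is an algorithm that w.h.p.\ finds
$R\subseteq V(F)$ such that every vertex is within distance $6$ of $R$, and $|N[w]\cap R|\le\lambda^3$
for every vertex $w$. It takes $O(\log\log n)$ rounds, in each of which every vertex sends one
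message of $O(h^8\log n)$ bits to all its neighbors.
\end{lemma}
\begin{proof}
We maintain a set $U$ of unfinished vertices, a partition of $U$ into clusters, and a number
$X\ge1$. Each cluster has its own center, which need not lie in $U$. The invariant is that every
cluster lies within distance $4$ of its center, and that every closed neighborhood meets at most $X$
clusters. Initially $R=\emptyset$, $U=V(F)$, the clusters are singletons and $X=n$. An iteration uses
$p=\min\{1,\lambda/\sqrt X\}$ and has four steps.
\begin{enumerate}
\item Each center marks its cluster with probability $p$. Let $W$ consist of the vertices in marked
clusters and the vertices of $U$ at distance more than $2$ from all marked clusters.
\item Each cluster chooses a maximal subset of its vertices in $W$ with pairwise distances at least
$3$. Let $C$ be the union of these subsets.
\item Each vertex of $C$ is sampled with probability $p$. The sampled vertices join $R$, and all
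vertices within distance $6$ of them leave $U$.
\item Each remaining vertex of $U$ joins the new cluster centered at the vertex of $C$ of smallest
identifier within distance $4$. Replace $X$ by $\sqrt X$.
\end{enumerate}
Every vertex of $U$ is within distance $2$ of $W$. By maximality in Step~2 it is within distance $4$
of $C$, so Step~4 is well defined.

Fix a vertex $w$. Each cluster contributes at most one vertex to $N[w]\cap C$. If $N[w]$ meets fewer
than $\sqrt X$ clusters, then $|N[w]\cap C|<\sqrt X$. Otherwise $N[w]$ meets a marked cluster by
Lemma~\ref{lem:sample}(a), so all vertices of $N[w]\cap W$ lie in marked clusters. By
Lemma~\ref{lem:sample}(b), $N[w]$ meets at most $6\lambda\sqrt X$ marked clusters. In both cases
$|N[w]\cap C|\le6\lambda\sqrt X$. By Lemma~\ref{lem:sample}(b) again, Step~3 adds at most
$36\lambda^2$ vertices of $N[w]$ to $R$.

By Lemma~\ref{lem:sample}(a), a vertex $v$ that stays in $U$ has fewer than $\sqrt X$ vertices of
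$C$ within distance $6$. If $N[w]$ contains such a vertex $v$, then every new cluster that meets
$N[w]$ has its center within distance $6$ of $v$. This restores the invariant.

Once $\sqrt X\le\lambda$ we have $p=1$, and Step~3 empties $U$. So there are at most
$1+\log_2\log_2n$ iterations, and $|N[w]\cap R|\le36\lambda^2(1+\log_2\log_2n)\le\lambda^3$.

To perform a step, each vertex forms a record with its identifier, its $O(\log n)$-bit state and its
list of neighbors. The records are flooded for $8$ rounds. A message contains at most $h^7$ records
of $O(h\log n)$ bits each. This clearly suffices for Steps 1, 3 and 4. For Step~2, any two vertices
of a cluster are within distance $8$, and they are within distance $2$ exactly if their closed
neighborhoods intersect. So all vertices of a cluster can compute the same subset, greedily by
identifier.
\end{proof}

\subsection{Finding leaders}

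We now begin the proof of Lemma~\ref{lem:level}. Fix $j$ and $Q$ as in its statement. The algorithm
runs in \emph{phases}. It maintains a set of \emph{active} nodes and an upper bound $D$ on their
$j$-load. Initially all of $Q$ is active and $D=n$. While $D\ge\lambda^{200}$, it performs the phase
below with
\[
K=\lfloor D^{1/100}\rfloor\ge\lambda^2,\qquad \pi=\frac{4\lambda K}{D}\le 1.
\]
\begin{enumerate}
\item Sample each active node with probability $\lambda/D$, and call the sample $P$. Deactivate all
nodes within distance $6j$ of $P$. Let $A$ be the set of nodes that are active now, and write
$A(w)=A\cap B_j(w)$.
\item Each node of $A$ draws a vector of $100\lambda$ independent bits, each equal to $1$ with
probability $K/D$. A node $w\in V$ is \emph{heavy} if the OR of these vectors over $A(w)$ has at
least $50\lambda$ ones.
\item Sample each node of $A$ with probability $\pi$, and call the sample $S$. Each node of $S$
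picks a heavy node within distance $j$, if there is one. The picked nodes are the \emph{leaders} of
the phase.
\item Deactivate all nodes within distance $j$ of a heavy node. The next phase uses the bound $D/K$.
\end{enumerate}
By Lemma~\ref{lem:basic}, a phase takes $O(j)$ rounds. Since $K\ge D^{1/200}$, there are
$O(\log\log n)$ phases, and in particular at most $\lambda/2$. The values of $D$ and $K$ depend only
on $n$ and the number of the phase. From now on, $D$, $K$, $\pi$, $P$ and $A$ refer to the phase
under discussion. In particular, $A$ is not changed by Step~4.

\begin{lemma}[One phase]\label{lem:phase}
W.h.p., every phase has the following properties.
\begin{enumerate}[label=(P\arabic*),nosep]
\item The set $P$ has $j$-load at most $6\lambda$. Every node deactivated in the phase is within
distance $6j$ of $P$ or within distance $3j$ of a leader.
\item Every leader $\ell$ has $|A(\ell)|\ge D/(4K)$.
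\item Every node $x$ with $A(x)\neq\emptyset$ has at most $K^2$ leaders within distance $4j$.
\item The nodes that remain active have $j$-load at most $D/K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider one position of the OR in Step~2. It equals $1$ with probability at least $1-1/e$ if
$|A(w)|\ge D/K$, and with probability at most $1/4$ if $|A(w)|<D/(4K)$. The positions are
independent. By Hoeffding's inequality, for each $w$ and except with probability $2^{-\lambda}$,
\[
|A(w)|\ge D/K\ \Longrightarrow\ w\text{ is heavy}\ \Longrightarrow\ |A(w)|\ge D/(4K).
\]
This proves (P2) and (P4).

The load bound in (P1) is Lemma~\ref{lem:sample}(b). If $w$ is heavy, then $\pi|A(w)|\ge\lambda$, so
$A(w)$ contains a node $s\in S$. This node picks a leader within distance $j$ of itself. Hence every
node of $A(w)$ is within distance $3j$ of a leader, which completes (P1).

For (P3), take $u\in A(x)$. Since $u$ survived Step~1, Lemma~\ref{lem:sample}(a) gives
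$|A\cap B_{6j}(u)|<D$. By Lemma~\ref{lem:sample}(b), $|S\cap B_{6j}(u)|\le24\lambda K\le K^2$. Every
leader within distance $4j$ of $x$ was picked by a node of $S\cap B_{6j}(u)$, and each such node
picks at most one leader.
\end{proof}

\subsection{Simulating the leader graph}

After the last phase, we set up two random relay systems for each phase. Let $M\le K^{45}$ be given
by Lemma~\ref{lem:code}. The \emph{test system} is $(A,p_1,M)$ and the \emph{working system} is
$(A,p_2,M)$, where
\[
p_1=\frac{MK^6}{D},\qquad p_2=MK\,p_1\le\frac{K^{97}}{D}\le K^{-2}.
\]
Since $A\subseteq Q$, the $(j-1)$-load of $A$ is at most $12\lambda\le K$. So Lemma~\ref{lem:relay}
applies to the systems of all phases together. This is the only place where we use the assumption
on $Q$.

Each leader sends its identifier in the test system of its phase. A node $w$ is \emph{linked} to a
leader $\ell$ if it decodes the identifier of $\ell$. The \emph{leader graph} $F$ of the phase has
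the leaders as vertices, and two leaders are adjacent if some node is linked to both. The working
system has many more relays than the test system. This makes every link reliable, whatever is sent
over it later.

\begin{lemma}[Leader graph]\label{lem:leader}
W.h.p., every phase has the following properties.
\begin{enumerate}[label=(L\arabic*),nosep]
\item If $\ell$ is a leader and $|A(\ell)\cap A(w)|\ge D/K^5$, then $w$ is linked to $\ell$.
\item If $w$ is linked to $\ell$, then $A(\ell)\cap A(w)$ contains a working relay of every channel.
\item Leaders that are adjacent in $F$ are within distance $4j$ in $G$. Closed neighborhoods in $F$
have at most $K^2$ vertices.
\end{enumerate}
Moreover, the algorithm of Lemma~\ref{lem:local} can be run on the leader graphs of all phases in
$O(j\log\log n)$ rounds in total.
\end{lemma}
\begin{proof}
The sets $A(w)$ and the leaders are fixed before the relays are drawn. Apply Lemma~\ref{lem:sample}
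to each set $Z=A(\ell)\cap A(w)$ and each channel. We obtain:
\begin{enumerate}[label=(\roman*),nosep]
\item If $|Z|\ge D/K^5$, then $Z$ contains a test relay of every channel, because $|Z|p_1/M\ge K$.
\item If $|Z|<1/p_1$, then $Z$ contains at most $6\lambda<K$ test relays.
\item If $|Z|\ge1/p_1$, then $Z$ contains a working relay of every channel, because $|Z|p_2/M\ge K$.
\end{enumerate}
A node $w$ with $A(w)=\emptyset$ hears nothing. For any other node $w$, (P3) shows that at most
$K^2$ identifiers are sent from $B_{2j}(w)$, so Lemma~\ref{lem:code} applies. By its part (a), $w$
decodes only identifiers of leaders. Part (c) and (i) give (L1). If $w$ is linked to $\ell$, then
$Z$ contains at least $K$ test relays by part (b). So $|Z|\ge1/p_1$ by (ii), and (iii) gives (L2).
In particular, $\dist(w,\ell)\le2j$. This gives the first half of (L3), and the second half follows
from (P2) and (P3).

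All further transmissions use the working system. First, every node sends all pairs of leaders to
which it is linked. The pairs sent from within distance $2j$ of a leader $\ell$ consist of leaders
within distance $4j$ of $\ell$. By (P3) there are at most $K^4$ such pairs. By (L2) and
Lemma~\ref{lem:code}, $\ell$ decodes every sent pair that contains $\ell$, and it decodes no pair
that was not sent. So each leader learns exactly its neighbors in $F$.

One round on $F$ takes two transmissions. In the first, each leader sends its message together with
its identifier. In the second, each node sends again the messages of the leaders to which it is
linked. By (P3), at most $K^2$ distinct strings are sent within distance $2j$ of any node $x$ with
$A(x)\neq\emptyset$. By (L2) and Lemma~\ref{lem:code}, each leader receives the messages of all its
neighbors in $F$. It discards any others. With $h=K^2$, the messages of Lemma~\ref{lem:local} have
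$O(K^{16}\log n)$ bits, which is at most $K^{17}$ since $K\ge\lambda^2$. By Lemma~\ref{lem:relay},
one round on all leader graphs together costs $O(j)$ rounds in $G$.
\end{proof}

\subsection{From leaders to a sparse set}

For each phase, let $R$ be the set of leaders returned by Lemma~\ref{lem:local}. Leaders need not
belong to $Q$, so we replace them by nodes of $A$. Draw a fresh sample $S'\subseteq A$ with
probability $\pi$. Each $\ell\in R$ picks a node of $S'\cap A(\ell)$, which is nonempty by (P2) and
Lemma~\ref{lem:sample}(a). Let $Y$ be the set of picked nodes. This takes $O(j)$ rounds per phase.

\begin{lemma}[Representatives]\label{lem:rep}
W.h.p., in every phase the set $Y$ has $j$-load at most $\lambda^3+6\lambda$, and every node
deactivated in the phase is within distance $28j$ of $P\cup Y$.
\end{lemma}
\begin{proof}
Fix a node $w$. We may assume $A(w)\ne\emptyset$, since $Y\subseteq A$. The leaders linked to $w$
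form a clique in $F$. So at most $\lambda^3$ of them lie in $R$, and they pick at most $\lambda^3$
nodes. Every other node of $Y\cap B_j(w)$ lies in
\[
Z=\bigcup_{\ell\text{ a leader not linked to }w}A(\ell)\cap A(w).
\]
By (P3), at most $K^2$ of these intersections are nonempty. By (L1), each has fewer than $D/K^5$
nodes. Thus $\pi|Z|\le4\lambda/K^2\le\lambda$. The set $Z$ does not depend on $S'$, so
$|S'\cap Z|\le6\lambda$ by Lemma~\ref{lem:sample}(b). This proves the load bound.

By (P1), a deactivated node is within distance $6j$ of $P$ or within distance $3j$ of a leader. From
that leader, at most $6$ edges of $F$ lead to $R$, and by (L3) each has length at most $4j$ in $G$.
Every leader in $R$ is within distance $j$ of $Y$. The total is at most $3j+24j+j=28j$.
\end{proof}

It remains to reduce a polylogarithmic load to $12\lambda$, so that the load does not grow from one
level to the next. For this we use the sampling process of~\cite[Section~5.1]{MPU23}.

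\begin{lemma}\label{lem:cleanup}
Let $Q^*$ have $j$-load at most $D^*\ge2$. In $O(j\log D^*)$ rounds one can compute, w.h.p., a set
$Q'\subseteq Q^*$ of $j$-load at most $12\lambda$ such that every node of $Q^*$ is within distance
$2j$ of $Q'$.
\end{lemma}
\begin{proof}
Initially all nodes of $Q^*$ are alive. For $d=D^*,D^*/2,D^*/4,\dots$, add each alive node to $Q'$
with probability $\min\{1,2\lambda/d\}$, and kill all nodes within distance $2j$ of an added node.
Stop after the first stage with probability $1$. No node is then alive, which gives the distance
bound.

Once a node of a ball $B_j(w)$ is added, the whole ball is killed. So each ball gains nodes in only
one stage. By Lemma~\ref{lem:sample}(a), a ball with more than $d/2$ alive nodes gains a node in
stage $d$. By induction, the alive nodes therefore have $j$-load at most $d$ when stage $d$ starts.
By Lemma~\ref{lem:sample}(b), a ball gains at most $12\lambda$ nodes in that stage.
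\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:level}]
Run the phases, run Lemma~\ref{lem:local} on all leader graphs, and choose the representatives. Each
of these three parts takes $O(j\log\log n)$ rounds. Let $Q^*\subseteq Q$ be the union of the sets $P$
and $Y$ of all phases and of the nodes that are still active. By Lemma~\ref{lem:rep}, every node of
$Q$ is within distance $28j$ of $Q^*$. By (P1), (P4) and Lemma~\ref{lem:rep}, the $j$-load of $Q^*$
is at most
\[
\lambda^{200}+\tfrac{\lambda}{2}(\lambda^3+12\lambda)\le2\lambda^{200}.
\]
Apply Lemma~\ref{lem:cleanup} with $D^*=2\lambda^{200}$. This takes $O(j\log\log n)$ rounds and adds
$2j$ to the distance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
The set $Q_0$ has $0$-load at most $1$. For $j=1,\dots,k$, apply Lemma~\ref{lem:level} to $Q_{j-1}$
and call the result $Q_j$. The set $Q=Q_k$ has $k$-load at most $12\lambda=O(\log n)$. Every node of
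$Q_0$ is within distance $\sum_{j=1}^k30j=15k(k+1)$ of $Q$. The number of rounds is
$\sum_{j=1}^kO(j\log\log n)=O(k^2\log\log n)$.
\end{proof}

\section{Randomized $O(k)$-ruling set of $G^k$ (Theorem~\ref{thm:main})}\label{sec:ruling}

We finish with the MIS algorithm of Maus, Peltonen and Uitto. Here $G^k[Q]$ is the subgraph of $G^k$
induced by $Q$.

\begin{theorem}[{\cite[Corollary~8.5]{MPU23}}]\label{thm:mis}
Let $Q\subseteq V$, and let $\Delta_Q$ be the maximum degree of $G^k[Q]$. An MIS of $G^k[Q]$ can be
computed w.h.p.\ in $\widetilde O(k\log\Delta_Q\cdot\log\log n+k^4\log^5\log n)$ rounds of \congest
on the network $G$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q_0\subseteq V$ be arbitrary, and compute $Q\subseteq Q_0$ by Theorem~\ref{thm:sparse}. Then
$G^k[Q]$ has maximum degree $O(\log n)$. So Theorem~\ref{thm:mis} finds an MIS $\mathcal I$ of
$G^k[Q]$ in $\widetilde O(k^4\log^5\log n)$ rounds, which dominates the running time. The nodes of
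$\mathcal I$ have pairwise distances greater than $k$. Every node of $Q$ is within distance $k$ of
$\mathcal I$. Hence every node of $Q_0$ is within distance $15k(k+1)+k=(15k+16)k$ of $\mathcal I$.
The theorem is the case $Q_0=V$.
\end{proof}

\end{document}
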